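# Exponentially Accurate Temporal Asymptotics and Borel Summation for the Modified Non-Linear Schrödinger Equation: Solitonless Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time series of the modified and derivative non-linear Schrödinger equations by the Riemann–Hilbert method. For exponentially decaying data in the solitonless sector, we prove that truncating the series after a number of terms proportional to $t$ leaves an exponentially small error, uniformly in $x\in\mathbb R$. The growth rate of the coefficients is determined by the distance from the stationary point to the nearest scattering resonance. For data with Gaussian decay, the series is Borel summable and its Borel sum is exactly the solution. For every non-zero datum of this kind, the series itself diverges on all rays outside a discrete set.

*Mathematics Subject Classification:* 35Q55, 35Q15, 37K15, 40G10.

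## 1. Introduction

A subpicosecond pulse in an optical fibre steepens as it travels, because its group velocity depends on its intensity [1]. The simplest model of this effect is the modified non-linear Schrödinger equation (MNLSE),

$$i\partial_tu+\tfrac12\partial_x^2u+|u|^2u+is\,\partial_x(|u|^2u)=0,\qquad s>0. \tag{1}$$

It is equivalent to the derivative non-linear Schrödinger equation (DNLSE),

$$i\partial_tq+\partial_x^2q-i\partial_x(|q|^2q)=0, \tag{2}$$

which is integrable by inverse scattering [2]. A pulse that carries no solitons disperses, and one asks how accurately the dispersive wave can be read off from the scattering data.

Kitaev and Vartanian [3] found the leading term for solitonless Schwartz data by the Deift–Zhou method [4]. Their error is $O(t^{-1}\ln t)$. They assume that the reflection coefficient has modulus less than one, and they exclude a neighbourhood of the ray $x/t=1/s$ for (1), or $x=0$ for (2). Liu, Perry and Sulem [5] treated soliton-free data in $H^{2,2}$ with error $O(t^{-3/4})$, and solitons were included at that regularity in [6, 7].

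Complete series in $1/t$ and $\ln t$ go back to Segur and Ablowitz [8] for the cubic equation. They were justified to every fixed order by Deift and Zhou [9]; see also the recent small-data theorem of Jendrej and Salvi [10]. Vartanian [11] applied the method of [9] to (1) and (2).

In all these works the remainder is of power order in $t$. They do not determine how fast the coefficients grow, how accurate the series can be made, or whether it determines the solution. We answer these three questions in Theorems 3.1–3.3. We need no bound on the reflection coefficient and exclude no ray in the solitonless sector. The price is exponential decay of the datum, or Gaussian decay for exact summation. We claim nothing new for data that are merely Schwartz.

Several ingredients are borrowed. The reduction to a cross and the parabolic-cylinder model come from [4, 12]. Patching together different Jost matrices is in the spirit of Zhou [13]. The Gevrey arguments adapt the Ramis–Sibuya and Watson theorems [14] to series with logarithms. The main new step is to regard $t^{-1/2}$ and $t^{-1/2}\ln t$ as independent complex variables on a sequence of truncated crosses.

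Sec. 2 collects the scattering theory, and Sec. 3 states the results. In Sec. 4 the solution is expressed through a Riemann–Hilbert (RH) problem on two curves, and Sec. 5 treats the model problem. The three main theorems are proved in Secs. 6, 7 and 8.

## 2. The Direct Scattering Problem

We write $\sigma_3=\mathrm{diag}(1,-1)$, $\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, $\sigma_-=\sigma_+^{\rm T}$ and $h^*(z)=\overline{h(\bar z)}$. The "+" side of an oriented contour is its left side, and $C_\Gamma h(z)=\frac1{2\pi i}\int_\Gamma\frac{h(\xi)\,d\xi}{\xi-z}$.

Throughout, $q_0\in\mathcal S(\mathbb R)$, and $q$ is the solution of (2) with $q(\cdot,0)=q_0$. It is global and remains Schwartz [15, 16]. We assume

$$H_0:=\sup\{H\ge0:\ e^{2H|x|}q_0\in L^\infty\}>0 .$$

We say that $q_0$ has *Gaussian decay* if $q_0=O(e^{-cx^2})$ for some $c>0$. In that case $H_0=\infty$.

**Proposition 2.1** ([3], Proposition 2.4). *If $q$ solves (2), then*

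$$u(x,t)=(2s)^{-1/2}e^{\frac is(x-\frac t{2s})}\,q\big(\tfrac ts-x,\tfrac t2\big)$$

*solves (1). The initial data are related by $q_0(x)=\sqrt{2s}\,e^{ix/s}u(-x,0)$.*

Let $z$ be the square of the Kaup–Newell spectral parameter. The $x$-equation of the Lax pair is then $\partial_x\psi=(-iz\sigma_3+q\sigma_++z\bar q\sigma_-)\psi$. Put

$$G=\exp\Big(\frac i2\int_x^\infty|q|^2\,d\xi\Big),\qquad Q=G^2q,\qquad \widetilde Q=-\tfrac i2\partial_x\bar Q-\tfrac14|Q|^2\bar Q .$$

As in [17], multiplication by $(I-\frac i2\bar Q\sigma_-)G^{\sigma_3}$ converts the $x$-equation into

$$\partial_x\psi=(-iz\sigma_3+W)\psi,\qquad W=Q\sigma_++\widetilde Q\sigma_-. \tag{3}$$

The $t$-equation remains polynomial in $z$. Let $\Theta=zx+2z^2t$. For real $z$, let $\Phi=(\phi_1,\phi_2)$ and $\Psi=(\psi_1,\psi_2)$ be the solutions of both equations that are asymptotic to $e^{-i\Theta\sigma_3}$ as $x\to-\infty$ and $x\to+\infty$, respectively.

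**Proposition 2.2.**

(i) *$\Phi=\Psi S$, where $S=\begin{pmatrix}a&b\\ zb^*&a^*\end{pmatrix}$ depends only on $z$, and $aa^*-zbb^*=1$.*

(ii) *$\phi_1,\psi_2,a$ extend holomorphically to $\Im z>0$, and $\psi_1,\phi_2,a^*$ extend to $\Im z<0$. For fixed $(x,t)$, the matrices $(\phi_1,\psi_2)e^{i\Theta\sigma_3}$ and $(\psi_1,\phi_2)e^{i\Theta\sigma_3}$ are $I+O(1/z)$ in the respective closed half-planes. In the upper one, $a=1+O(1/z)$ and $2iz\Psi_{12}e^{-i\Theta}\to Q$.*

(iii) *At $z=0$ one has $\Psi_{11}=G$, $\Phi_{11}=a(0)G$, $|a(0)|=1$ and $a(0)b(0)=\int q_0\,dx$.*

(iv) *$\Phi,\Psi,S$ are holomorphic in $|\Im z|<H_0$, and for each $H<H_0$*

$$|b(z)|+|zb^*(z)|\le C_H(1+|z|)^{-1},\qquad |\Im z|\le H. \tag{4}$$

*For Gaussian decay, the left side is at most $C(1+|z|)^{-1}e^{K(\Im z)^2}$ on $\mathbb C$, for some $K$.*

*Proof.* Items (i) and (ii) are the standard properties of (3) with a Schwartz potential, together with the Kaup–Newell symmetry [2, 17, 18].

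At $z=0$ the original system is $\partial_x\psi=q\sigma_+\psi$. Integrating it gives $\Psi_{11}=G$ and $S(0)=(I+\sigma_+\int q\,dx)\,G(-\infty)^{-\sigma_3}$, which proves (iii).

For (iv), interpolation on unit intervals shows that the derivatives of $q_0$ are $O(e^{-2H|x|})$ for every $H<H_0$. They have Gaussian decay if $q_0$ does. The Volterra equations therefore continue $\Phi$ and $\Psi$ to the strip at $t=0$. The fundamental solution of the Lax pair is entire in $z$, so the continuation exists at all times.

At $t=0$ we have $b=\int Qe^{2izx}m\,dx$. Here $m=\Psi_{22}e^{-izx}$ for $\Im z\ge0$ and $m=\Phi_{22}e^{-izx}$ for $\Im z\le0$. Both $m$ and $\partial_xm$ are uniformly bounded, and there is an analogous formula for $zb^*$. One integration by parts bounds both functions by

$$C(1+|z|)^{-1}\int(|W|+|\partial_xW|)\,e^{2|x\Im z|}\,dx ,$$

which gives the estimates. ∎

By (i), (ii) and (4), $a\to1$ at infinity in every half-plane $\Im z\ge-H$ with $H<H_0$. Hence $a$ has finitely many zeros $z_j$ with $\Im z_j\ge0$; these are the eigenvalues and spectral singularities. Its zeros in $-H_0<\Im z<0$ are the *resonances*.

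**Definition 2.1.** The datum is *solitonless* if $a\ne0$ in $\Im z\ge0$. More generally, $z_0\in\mathbb R$ is *admissible* if every zero with $\Im z_j\ge0$ satisfies $\Im z_j<\min\{H_0,|\Re z_j-z_0|\}$. We set

$$d=d(z_0)=\min\{H_0,\ \operatorname{dist}(z_0,\{a=0\})\}.$$

For a solitonless datum every $z_0$ is admissible, and $\inf_{z_0}d>0$. For an arbitrary datum with Gaussian decay, every $z_0$ outside finitely many compact intervals is admissible.

## 3. Solution Procedure and Summary of Results

Let $t>0$, and put

$$\tau=4t,\qquad z_0=-\frac{x}{4t},\qquad \nu(z)=\frac1{2\pi}\ln\big(a(z)a^*(z)\big),\qquad \nu_0=\nu(z_0).$$

The branch of $\nu$ is the one that is real on $\mathbb R$, so $\nu$ is holomorphic in $|z-z_0|<d$. On the ray labelled by $z_0$, define $F$ by

$$q(x,t)=\tau^{-1/2-i\nu_0}\,e^{i\tau z_0^2}\,F(\tau). \tag{5}$$

The procedure has four steps.

1. Express $F$ exactly through an RH problem on two curves that cross at $z_0$.
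2. Rescale, and cut the cross off at radius $R$. The truncated problem is holomorphic in $(\tau^{-1/2},\tau^{-1/2}\ln\tau)$, and successive truncations differ by about $e^{-R^2}$.
3. Rotate the cross to continue $F$ to a sector of opening greater than $\pi$.
4. Rotate it further, past a zero of $aa^*$, and compute the resulting jump.

**Theorem 3.1.** *Let $z_0$ be admissible. There are polynomials $P_n$ of degree at most $2n$ with the following property. Put $\Sigma_N(\tau)=\sum_{n<N}P_n(\ln\tau)\tau^{-n}$. For each $0<\rho<d$ there are $A,C,\tau_0$ such that*

$$|P_n(L)|\le C\big(n!\,\rho^{-2n}+(A|L|)^{2n}\big),\qquad n\ge0,\ L\in\mathbb C, \tag{6}$$

$$|F(\tau)-\Sigma_N(\tau)|\le C\tau^{-N}\big(N!\,\rho^{-2N}+(A\ln\tau)^{2N}\big),\qquad N\ge0,\ \tau\ge\tau_0. \tag{7}$$

*In particular, with $N=\lfloor4\rho^2t\rfloor$,*

$$q(x,t)=\tau^{-1/2-i\nu_0}e^{i\tau z_0^2}\,\Sigma_N(\tau)+O\big(e^{-4\rho^2t}\big). \tag{8}$$

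*If the datum is solitonless and $\rho<\inf d$, the constants can be taken independent of $z_0$, so that (8) is uniform in $x\in\mathbb R$. For solitonless data,*

$$P_0=\frac{e^{-i\pi/4-\pi\nu_0/2}\,\Gamma(1+i\nu_0)}{2^{i\nu_0}\sqrt\pi}\,\frac{a(z_0)b(z_0)}{|a(z_0)|}\exp\Big\{-2i\!\int_{-\infty}^{z_0}\!\ln(z_0-\xi)\,d\nu(\xi)-2i\!\int_{-\infty}^{z_0}\!\frac{\nu(\xi)}{\xi}\,d\xi\Big\}. \tag{9}$$

For $n\ge1$, the function whose Laplace transform is $P_n(\ln\tau)\tau^{-n}$ is

$$B_n(p)=P_n(\partial_v)\,\frac{p^{\,n-v-1}}{\Gamma(n-v)}\bigg|_{v=0}.$$

**Theorem 3.2.** *Let $z_0$ be admissible. The series $B(p)=\sum_{n\ge1}B_n(p)$ converges locally uniformly on the Riemann surface of $\ln p$ over $0<|p|<d^2$. If $q_0$ has Gaussian decay, then $B$ continues analytically to a sector around $(0,\infty)$ and grows at most exponentially along that half-line. Moreover, for all sufficiently large $t$,*

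$$q(x,t)=\tau^{-1/2-i\nu_0}e^{i\tau z_0^2}\Big(P_0+\int_0^\infty e^{-p\tau}B(p)\,dp\Big). \tag{10}$$

**Theorem 3.3.** *Let $z_0$ be admissible and $d<H_0$. Suppose that $aa^*$ has a zero $z_1$ with $|z_1-z_0|=d$ such that $2z_0-z_1$ is not a zero of $aa^*$. Then, for every compact interval $J\subset\mathbb R$ of positive length,*

$$\limsup_{n\to\infty}\Big(\frac1{n!}\max_J|P_n|\Big)^{1/n}=\frac1{d^2}. \tag{11}$$

*Consequently (7) fails for every $\rho>d$, and $\sum P_n(\ln\tau)\tau^{-n}$ diverges for almost every $\tau>0$. If $q_0\not\equiv0$ has Gaussian decay, the hypotheses hold for all admissible $z_0$ outside a discrete set.*

**Corollary 3.1.** *Let $u$ and $q_0$ be related as in Proposition 2.1, and put $z_0=\frac12(\frac xt-\frac1s)$. Then*

$$u(x,t)=(4st)^{-1/2}(2t)^{-i\nu_0}\,e^{ix^2/2t}\,F(2t).$$

*Hence Theorems 3.1–3.3 hold for the MNLSE with $\tau=2t$, and the error in (8) becomes $O(e^{-2\rho^2t})$. For solitonless data, on the ray $x=t/s$,*

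$$u=\frac{e^{-i\pi/4+it/2s^2}}{\sqrt{2\pi t}}\int_{\mathbb R}e^{-i\xi/s}u(\xi,0)\,d\xi+O(t^{-3/2}\ln^2t).$$

*Proof.* Insert (5) into Proposition 2.1. At $z_0=0$ we have $\nu_0=0$, and formula (17) below gives $P_0=\pi^{-1/2}e^{-i\pi/4}a(0)b(0)$. Now apply Proposition 2.2(iii). ∎

*Remark 3.1.* Formula (9) gives $|P_0|^2=2\nu_0/z_0$. With $z_0=\lambda_0^2$, the case $N=1$ of (7) is the leading term of [3], now with error $O(t^{-3/2}\ln^2t)$ for all $x$. The last formula of Corollary 3.1 evaluates the constant left undetermined in Remark 3.3 of [3]. The terms in [11] that involve a mismatch of derivatives of the reflection coefficient at the origin do not occur, because here that coefficient is analytic.

*Remark 3.2.* The divergence is a non-linear effect. For the free equation, the analogue of $F$ is a constant multiple of $\int e^{2iz_0\xi+i\xi^2/\tau}q_0(\xi)\,d\xi$. For Gaussian decay, its series in $1/\tau$ converges when $\tau$ is large.

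*Remark 3.3.* The limit $t\to-\infty$ is covered by applying the theorems to the solution $\overline{q(-x,-t)}$. The same proofs apply to the gauge-equivalent field $Q$, with $F$ replaced by the integral $I_1$ in (16).

## 4. The Augmented RH Problem

Fix an admissible $z_0$ and write $y=z-z_0$. The function $a$ has no zeros on $z_0+i[0,\infty)$. On this half-line let $\ell=\ln a$, with the branch that vanishes at infinity. On the conjugate half-line let $\ell=-(\ln a)^*$.

Denote by $\gamma$ and $\delta$ the restrictions to $\Re y<0$ and $\Re y>0$, respectively, of

$$\exp\Big\{\frac1{2\pi i}\int_{z_0-i\infty}^{z_0+i\infty}\frac{\ell(\xi)\,d\xi}{\xi-z}\Big\}.$$

On the vertical line, the Plemelj formula gives

$$\gamma=a\delta\quad(\Im z>0),\qquad \gamma=\delta/a^*\quad(\Im z<0). \tag{12}$$

We use (12) to continue both functions meromorphically to each of the half-planes $\pm\Im z>0$, and we put $\kappa=\gamma\delta$.

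**Lemma 4.1.**

(i) *In their original half-planes, $\gamma^{\pm1}$ and $\delta^{\pm1}$ are bounded and equal $1+O(|z|^{-1}\ln|z|)$ at infinity. They have modulus one on the real axis.*

(ii) *There are zero-free holomorphic functions $h,k$ on $|y|<d$, with $|h(z_0)|=|k(z_0)|=1$, such that, with principal branches,*

$$\delta=h(z)\,y^{i\nu(z)},\qquad \kappa=k(z)\,(-y^2)^{i\nu(z)}. \tag{13}$$

(iii) *For solitonless data, $\delta(z)=\exp\{i\int_{-\infty}^{z_0}\frac{\nu(\xi)}{\xi-z}d\xi\}$. The functions $\delta^{\pm1}$ and $\kappa^{\pm1}$ are bounded uniformly in $z_0$. So are $\nu$ and $k^{\pm1}$ on $|y|\le\rho'$, for any $\rho'<\inf d$.*

*Proof.* The function $\ell$ is smooth on each half-line, with $\ell=O(1/\xi)$ and $\ell'=O(1/\xi^2)$. Its jump at $z_0$ is the real number $2\pi\nu_0$, so its Cauchy integral equals $i\nu_0\ln y+O(1)$ near $z_0$. Also $\ell^*=-\ell$. These facts give (i).

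By (12), the ratio of the upper and lower boundary values of $\delta$ on $-d<y<0$ is $1/(aa^*)=e^{-2\pi\nu}$. The function $y^{i\nu(z)}$ has the same ratio. Hence $h=\delta y^{-i\nu}$ is single-valued in the punctured disc. Since $h^{\pm1}$ are bounded near $z_0$, the singularity is removable.

Next, $y^{2i\nu}=e^{\mp\pi\nu}(-y^2)^{i\nu}$ for $\pm\Im y>0$, and $ae^{-\pi\nu}=e^{\pi\nu}/a^*$. So (13) holds in both half-discs with $k=ah^2e^{-\pi\nu}$. The moduli at $z_0$ follow from (i).

The formula in (iii) follows from Liouville's theorem, since both sides have the same jump on $(-\infty,z_0)$. It gives $|\ln|\delta||\le\pi\sup_{\mathbb R}|\nu|$. The function $aa^*$ is zero-free in $|\Im z|\le\rho'$ and tends to $1$, so $\nu$ is bounded there. The bound on $k^{\pm1}$ follows from (13) on $|y|=\rho'$ and the maximum principle. ∎

For $\vartheta\in\mathbb R$, let $X_\vartheta$ be the cross whose first line is $e^{i(\vartheta+\pi/4)}\mathbb R$ and whose second line is $e^{i(\vartheta-\pi/4)}\mathbb R$. Each line inherits its orientation from $\mathbb R$. We use two choices of a pair of curves $(\Gamma_1,\Gamma_2)$.

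* **(a)** Choose $H\in(0,H_0)$ greater than every $\Im z_j$. Follow $z_0+X_0$ until $|\Im z|=H$, and then continue the four arms horizontally outwards.
* **(b)** For Gaussian decay, take $z_0+X_\vartheta$ with $|\vartheta|\le\theta<\pi/8$. Here $\theta>0$ is so small that $a\neq0$ in the closed sector $|\arg y-\pi/2|\le\pi/4+\theta$.

In either case the curves divide the plane into northern, eastern, southern and western domains $\Omega_N,\Omega_E,\Omega_S,\Omega_W$. By admissibility, $a\ne0$ on the closure of $\Omega_N$ and $a^*\ne0$ on the closure of $\Omega_S$. Thus $\kappa^{\pm1}$ are bounded on both curves.

Define

$$f^\sharp=\frac{b^*}{\kappa}\,\tau^{-i\nu_0}e^{i\tau y^2}\ \text{ and }\ f=zf^\sharp\ \text{ on }\Gamma_1,\qquad g=b\kappa\,\tau^{i\nu_0}e^{-i\tau y^2}\ \text{ on }\Gamma_2. \tag{14}$$

Let $\delta_0$ equal $\delta(0)$, $h(0)$ or $\gamma(0)/a(0)$ according as $z_0<0$, $z_0=0$ or $z_0>0$. Then $|\delta_0|=1$. Finally, put $\epsilon=\tau^{-1/2}$ and $\zeta=y/\epsilon$.

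**Lemma 4.2.** *In case (a) for all $t>0$, and in case (b) for large $t$, the system*

$$\mu_1=1+C_{\Gamma_1}(\mu_2f)\ \text{ on }\Gamma_2,\qquad \mu_2=-C_{\Gamma_2}(\mu_1g)\ \text{ on }\Gamma_1 \tag{15}$$

*has a solution with $\mu_1-1,\ \mu_2\in L^2$, for which*

$$F=\frac{I_1}{\delta_0^2\,(1+\epsilon I_2)^2},\qquad I_1=\frac1\pi\int_{\Gamma_2}\mu_1g\,d\zeta,\qquad I_2=\frac1{2\pi i}\int_{\Gamma_1}\mu_2f^\sharp\,d\zeta . \tag{16}$$

*Proof.* Define $M$ by

$$Me^{-i\Theta\sigma_3}=\begin{cases}(\psi_1/\delta,\ \psi_2\delta)&\text{in }\Omega_E,\\ (\phi_1/\gamma,\ \psi_2\delta)&\text{in }\Omega_N,\\ (\phi_1/\gamma,\ \phi_2\gamma)&\text{in }\Omega_W,\\ (\psi_1/\delta,\ \phi_2\gamma)&\text{in }\Omega_S.\end{cases}$$

This matrix is holomorphic in each domain and bounded near $z_0$. Put $\omega=e^{i\tau z_0^2}\tau^{-i\nu_0}$, and note that $2\Theta=\tau y^2-\tau z_0^2$. From $\Phi=\Psi S$ and (12) we obtain

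$$M_+=M_-(I+\omega^{-1}f\sigma_-)\ \text{ on }\Gamma_1,\qquad M_+=M_-(I-\omega g\sigma_+)\ \text{ on }\Gamma_2 .$$

By Proposition 2.2(ii), $M=I+O(|z|^{-1}\ln|z|)$ in $\Omega_N\cup\Omega_S$. For large $|z|$, the formulae used in these two domains extend down or up to the real axis. In $\Omega_E\cup\Omega_W$, the matrix $M$ differs from these extensions by the triangular factors above.

In case (a) those factors are $I+O(1/z)$ by (4). In case (b) their off-diagonal entries are

$$O\big(|z|^{-1}e^{K(\Im y)^2-2\tau|\Re y\,\Im y|}\big),$$

and $|\Im y|\le C|\Re y|$ in $\Omega_E\cup\Omega_W$. They are therefore $O(1/z)$ once $\tau$ is large. So the estimate for $M$ holds in all directions.

Cauchy's formula now gives (15) for $\mu_1=M_{11}$ and $\mu_2=M_{12}/\omega$. It also gives $Q=\lim 2izM_{12}=\omega\epsilon I_1$.

By Proposition 2.2(iii), $G=\delta_0M_{11}(0)$, and Cauchy's formula gives $M_{11}(0)=1+\epsilon I_2$. When $z_0=0$, both identities are obtained by letting $z\downarrow0$ along the real axis, using $\nu(0)=0$ and dominated convergence. Since $q=QG^{-2}$, (16) follows. ∎

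## 5. Model RH Problem

System (15) keeps its form under translations, rotations and dilations, so we may work in the $\zeta$-plane. For a triple $w=(f,g,f^\sharp)$, let $\|w\|$ be the sum of the $L^1$ and $L^\infty$ norms of its entries. On $L^2(\Gamma_2)\oplus L^2(\Gamma_1)$ define

$$K_w(v_1,v_2)=\big(C_{\Gamma_1}(v_2f),\,-C_{\Gamma_2}(v_1g)\big).$$

Then (15) reads $(1-K_w)(\mu_1-1,\mu_2)=(0,-C_{\Gamma_2}g)$. When this equation is uniquely solvable, $\mathcal F[w,\epsilon]$ denotes the expression for $F$ in (16).

All our contours consist of a bounded number of segments, half-lines and circular arcs. Their Cauchy operators are therefore uniformly bounded on $L^2$ [19].

Put $\beta=b(z_0)k(z_0)$ and $\alpha=z_0\bar\beta$, so that $1+\alpha\beta=e^{2\pi\nu_0}$. For $|\chi|\le\chi_0<\pi/4$, the model data $w_0$ on $X_\chi$ are

$$f_0^\sharp=\bar\beta\,(-\zeta^2)^{-i\nu_0}e^{i\zeta^2},\qquad f_0=z_0f_0^\sharp,\qquad g_0=\beta\,(-\zeta^2)^{i\nu_0}e^{-i\zeta^2}.$$

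On the relevant lines the exponentials have modulus $e^{-c_\chi|\zeta|^2}$, where $c_\chi=\cos2\chi$.

**Lemma 5.1.** *The operator $1-K_{w_0}$ is invertible. Its inverse is bounded uniformly in $|\chi|\le\chi_0$, and also in $z_0$ for solitonless data. Moreover,*

$$\mathcal F[w_0,0]=\pi^{-1/2}e^{-i\pi/4}\,2^{-i\nu_0}e^{-\pi\nu_0/2}\,\Gamma(1+i\nu_0)\,\beta\,\delta_0^{-2}. \tag{17}$$

*Proof.* Since $\|K_{w_0}^2\|\le C|\alpha\beta|$, a Neumann series suffices when $|\alpha\beta|$ is small. If $\alpha\beta=0$, then $\alpha=\nu_0=0$ and $\mu_1=1$, so (17) is a Fresnel integral.

Let $\alpha\beta\ne0$. After a constant diagonal conjugation and a dilation by $\sqrt2$, the problem on $X_0$ is the classical parabolic-cylinder problem. See [4, 12] for $\alpha\beta>0$, [20] for $\alpha\beta<0$, and [5] for both signs. In our normalisation, the result is as follows. There is a piecewise holomorphic matrix $Y$ with $\det Y=1$, bounded locally uniformly in the parameters, such that $Y_+=Y_-(I+\mathsf w)$. Here $\mathsf w=f_0\sigma_-$ on the first line and $\mathsf w=-g_0\sigma_+$ on the second. At infinity,

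$$Y=I+Y_1\zeta^{-1}+O(\zeta^{-2}),\qquad (Y_1)_{12}=-\frac{i\sqrt\pi\,e^{i\pi/4}\,2^{-i\nu_0}e^{\pi\nu_0/2}}{\alpha\,\Gamma(-i\nu_0)}.$$

Multiplying $Y$ by $(I+\mathsf w)^{\pm1}$ in the sectors between $X_0$ and $X_\chi$ gives a bounded solution on $X_\chi$ with the same $Y_1$.

Given $(e_1,e_2)\in L^2\oplus L^2$, let $e$ be the row vector equal to $(0,e_2)$ on the first line and $(e_1,0)$ on the second. Put $V=C_{X_\chi}(e\,\mathsf wY_+^{-1})\,Y$. Then $V_+-V_-=(V_-+e)\mathsf w$, so $(e_1+V_1,\,e_2+V_2)$ solves $(1-K_{w_0})v=(e_1,e_2)$. Its norm is controlled by $\|Y\|_\infty^2$.

If $v=K_{w_0}v$, then $C_{X_\chi}(v\mathsf w)Y^{-1}$ has no jump and vanishes at infinity. It is therefore zero, and $v=0$.

For solitonless data, $\alpha$ and $\beta$ are bounded, and the set of $z_0$ where $|\alpha\beta|$ is not small is compact. This gives the uniformity in $z_0$. Finally, $I_1=2i(Y_1)_{12}$, and the reflection formula for $\Gamma$ gives (17). ∎

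**Lemma 5.2.** *There is $c_0>0$ with the following property. Enlarge the contours carrying $w$ so that they contain $X_\chi$, and extend $w$ and $w_0$ by zero. If $\|w-w_0\|\le c_0$ and $|\epsilon|\le c_0$, then $1-K_w$ has a uniformly bounded inverse, and $\mathcal F[w,\epsilon]$ is bounded, holomorphic and Lipschitz in $(w,\epsilon)$.*

*Proof.* On the enlarged contours $K_{w_0}$ is block triangular. Its diagonal blocks are the original operator and $0$, so Lemma 5.1 still applies. Since $\|K_w-K_{w_0}\|\le C\|w-w_0\|$, a Neumann series proves the assertions for the inverse and for $I_1,I_2$. For small $c_0$ we also have $|\epsilon I_2|\le1/2$. ∎

## 6. RH Problem on the Truncated Crosses

Write $\nu(z)=\nu_0+y\,\nu_1(y)$, $L=\ln\tau$ and $\eta=\epsilon L$. By (13), in the disc $|y|<d$ the data (14) take the form

$$\begin{aligned} g&=b(z)k(z)\,(-\zeta^2)^{i\nu(z)}\,e^{-i\eta\zeta\nu_1(\epsilon\zeta)}\,e^{-i\zeta^2},\\ f^\sharp&=\frac{b^*(z)}{k(z)}\,(-\zeta^2)^{-i\nu(z)}\,e^{i\eta\zeta\nu_1(\epsilon\zeta)}\,e^{i\zeta^2},\qquad f=zf^\sharp,\qquad z=z_0+\epsilon\zeta. \end{aligned} \tag{18}$$

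**Proposition 6.1.** *There are polynomials $P_n$ of degree at most $2n$ that satisfy (6), with $P_0$ given by (17), and that have the following property.*

*Fix $0<\rho<\rho'<d$ and $\chi_0<\pi/4$. Let $\tau$ lie on the Riemann surface of the logarithm with $\arg\tau$ bounded, and let $|\chi|\le\chi_0$. Suppose that $w$ is given by (18) on $X_\chi\cap\{|\epsilon\zeta|\le\rho'\}$, and that the rest of $w$ has norm $O(|\tau|^{1/2}e^{-c_\chi\rho'^2|\tau|})$. Then, for large $|\tau|$, the system (15) is uniquely solvable, and for all $N\ge0$*

$$|\mathcal F[w,\epsilon]-\Sigma_N(\tau)|\le C|\tau|^{-N}\big(N!\,(c_\chi\rho^2)^{-N}+(A|L|)^{2N}\big). \tag{19}$$

*Proof.* **Step 1: truncation.** Regard $\epsilon$ and $\eta$ in (18) as independent complex variables, with $|\epsilon|,|\eta|\le1$ and $|\epsilon\zeta|\le\rho'$. The quantity

$$E=\zeta\,\nu_1(\epsilon\zeta)\big(\epsilon\ln(-\zeta^2)-\eta\big)$$

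satisfies both $|E|\le C(1+|\zeta|)$ and $|E|\le C(|\epsilon|+|\eta|)(1+|\zeta|^2)$. Using $|e^{\pm iE}-1|\le|E|e^{|E|}$, we find that, on $X_\chi$,

$$|w-w_0|\le C(|\epsilon|+|\eta|)\,e^{-c_\chi|\zeta|^2+C|\zeta|}. \tag{20}$$

Let $w_R$ be the restriction of (18) to $|\zeta|\le R$. If $R_0\in\mathbb N$ is large and $\eta_0$ is small, Lemma 5.2 applies to every $w_R$ with $R\ge R_0$. Hence $F_R(\epsilon,\eta)=\mathcal F[w_R,\epsilon]$ is holomorphic on the polydisc

$$|\epsilon|\le\rho'/R,\qquad |\eta|\le\eta_0 .$$

Put $D_{R_0}=F_{R_0}$, and $D_R=F_R-F_{R-1}$ for integers $R>R_0$. By (20) and the Lipschitz bound, on the same polydisc

$$|D_R|\le m_R:=Ce^{-c_\chi R^2+CR}.$$

**Step 2: parity.** The data (18) are invariant under $(\zeta,\epsilon,\eta)\mapsto(-\zeta,-\epsilon,-\eta)$. By uniqueness in (15), this substitution preserves $\mu_1$ and changes the sign of $\mu_2$. So $I_1$ is even and $I_2$ is odd in $(\epsilon,\eta)$. Therefore each $D_R$ is even.

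**Step 3: coefficients.** Fix $L\in\mathbb C$ and put $\Lambda_R=\max\{R/\rho',\,|L|/\eta_0\}$. The function $\epsilon\mapsto D_R(\epsilon,\epsilon L)$ is even, holomorphic and bounded by $m_R$ on $|\epsilon|\le1/\Lambda_R$. Its coefficient of $\epsilon^{2n}$ is a polynomial $P_{n,R}(L)$ of degree at most $2n$, and

$$|P_{n,R}(L)|\le m_R\Lambda_R^{2n}.$$

Define $P_n=\sum_RP_{n,R}$. Apply the inequality $R^{2n}\le n!\,c^{-n}e^{cR^2}$ with a constant $c$ satisfying $c_\chi\rho^2/\rho'^2<c<c_\chi$. With $A=2/\eta_0$, this gives

$$(n+1)\sum_Rm_R\Lambda_R^{2n}\le C\big(n!\,(c_\chi\rho^2)^{-n}+(A|L|)^{2n}\big). \tag{21}$$

The polynomial $P_n$ is the limit as $R\to\infty$ of the corresponding Taylor coefficient of $F_R$. It is thus independent of $\rho'$ and $R_0$, and $P_0=\mathcal F[w_0,0]$.

It is also independent of $\chi$. To see this, substitute $\zeta=e^{i\chi}\zeta'$ with $\zeta'\in X_0$, and truncate at $|\zeta'|=R$. The Cauchy kernel is unchanged. The Taylor coefficients of $F_R$ become holomorphic functions of $\chi$ near the real interval $(-\pi/4,\pi/4)$, and they converge locally uniformly as $R\to\infty$. An imaginary increment of $\chi$ only rescales $R$. The limit is therefore constant in the imaginary direction, and hence constant. Taking $\chi=0$ in (21) proves (6).

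**Step 4: remainder.** Now let $\epsilon=\tau^{-1/2}$ and $L=\ln\tau$, with $|\tau|$ so large that $|\epsilon L|\le\eta_0$. Let $R_*=\lfloor\rho'/|\epsilon|\rfloor$.

For $R\le R_*$ we have $|\epsilon|\Lambda_R\le1$, and the Schwarz lemma gives

$$\Big|D_R-\sum_{n<N}P_{n,R}\,\epsilon^{2n}\Big|\le(N+1)\,m_R\,(|\epsilon|\Lambda_R)^{2N}.$$

For $R>R_*$ we have $|\epsilon|\Lambda_R>1$, so the same quantity bounds $|\sum_{n<N}P_{n,R}\epsilon^{2n}|$.

Finally, (20) and the hypothesis on $w$ give $\|w-w_{R_*}\|\le Cm_{R_*+1}$, after increasing the constant in $m_R$ if necessary. By Lemma 5.2, the system for $w$ is uniquely solvable, and

$$|\mathcal F[w,\epsilon]-F_{R_*}|\le Cm_{R_*+1}(|\epsilon|\Lambda_{R_*+1})^{2N}.$$

Adding these bounds and using (21) proves (19). ∎

*Proof of Theorem 3.1.* Use contour (a) with $H>\rho'$, and take $\chi=0$. The data are $O(e^{-\tau|y|^2})$ on the diagonal parts and $O(e^{-2\tau H|\Re y|})$ on the horizontal parts. So Proposition 6.1 applies. By uniqueness and Lemma 4.2, $F=\mathcal F[w,\epsilon]$, which gives (7). Stirling's formula then gives (8).

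For solitonless data, every bound used is uniform in $z_0$, by (4) and Lemmas 4.1(iii) and 5.1. Lemma 4.1(iii) also gives

$$h(z_0)=\exp\Big\{-i\int_{-\infty}^{z_0}\ln(z_0-\xi)\,d\nu(\xi)\Big\},\qquad \delta_0=\exp\Big\{i\int_{-\infty}^{z_0}\frac{\nu(\xi)}\xi\,d\xi\Big\}.$$

Since $k(z_0)=h(z_0)^2a(z_0)/|a(z_0)|$, formula (17) becomes (9). ∎

## 7. Borel Summation

**Lemma 7.1.** *Let $q_0$ have Gaussian decay, and let $\theta$ be as in contour (b). Then $F$ continues holomorphically to $|\tau|>\tau_0$, $|\arg\tau|<\pi/2+\theta$. In this region, for some $A_1$ and all $N\ge0$,*

$$|F(\tau)-\Sigma_N(\tau)|\le C|\tau|^{-N}\big(A_1^NN!+(A|\ln\tau|)^{2N}\big). \tag{22}$$

*Proof.* Fix contour (b) with $\vartheta=\pm\theta$, and let $\tau$ in (14) be complex. In the $\zeta$-plane the contour is $X_\chi$ with $\chi=\vartheta+\frac12\arg\tau$. Restrict $\tau$ by $|\chi|<\pi/4-\theta/2$.

Formula (18) remains valid with principal branches. Outside $|y|\le\rho'$, the data are $O(e^{(K-c_\chi|\tau|)|y|^2})$. Hence Proposition 6.1 applies for large $|\tau|$.

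In the variable $z$ the contour is fixed, and the data depend holomorphically on $\tau$. Thus $\mathcal F[w,\epsilon]$ is holomorphic in $\tau$. By Lemma 4.2 it equals $F$ for large real $\tau$.

The two choices of $\vartheta$ give the sector $-\pi/2-\theta<\arg\tau<\pi/2-3\theta$ and its mirror image. The two functions agree on the overlap by the identity theorem, and (19) gives (22). ∎

*Proof of Theorem 3.2.* For a fixed small $\theta>0$, let $\mathcal H_r$ be the boundary of $\{|\xi|\ge r,\ |\arg\xi|\le\pi/2+\theta/2\}$, oriented upwards. Hankel's formula gives

$$B_n(p)=\frac{p^{n-1}}{2\pi i}\int_{\mathcal H_n}e^\xi\,\xi^{-n}P_n(\ln\xi-\ln p)\,d\xi .$$

For $c\ge2$, the function $(\ln r+c)^2/r$ decreases on $r\ge1$. Therefore (6) yields

$$|B_n(p)|\le C|p|^{n-1}\,n\,e^nn^{-n}\Big(n!\,\rho^{-2n}+\big(A(\ln n+\pi+|\ln p|)\big)^{2n}\Big).$$

Since $\rho<d$ is arbitrary, this proves the convergence statement.

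Now assume Gaussian decay, and take $\theta$ from Lemma 7.1. For $r>\tau_0$ define

$$\widetilde B(p)=\frac1{2\pi i}\int_{\mathcal H_r}e^{p\xi}\big(F(\xi)-P_0\big)\,d\xi .$$

This function is independent of $r$ and holomorphic for $|\arg p|<\theta/2$. It is $O(e^{rp})$ for $p\ge1$.

By (22), $F(\xi)-P_0=O(|\xi|^{-1}\ln^2|\xi|)$. For $\tau>r$, the theorems of Fubini and Cauchy therefore give

$$\int_0^\infty e^{-p\tau}\widetilde B(p)\,dp=\frac1{2\pi i}\int_{\mathcal H_r}\frac{F(\xi)-P_0}{\tau-\xi}\,d\xi=F(\tau)-P_0 .$$

It remains to identify $\widetilde B$ with $B$. For $p>0$ and large $N$, take $r=N/p$ and use (22) together with Hankel's formula:

$$\Big|\widetilde B(p)-\sum_{n=1}^{N-1}B_n(p)\Big|\le \frac{CN}p\bigg(\sqrt N\,(A_1p)^N+\Big(\frac{Cp\ln^2(N/p)}N\Big)^N\bigg).$$

The right side tends to zero for $p<1/A_1$. So $\widetilde B$ is the analytic continuation of $B$, and (10) follows. ∎

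## 8. Asymptotic Evaluation of the Stokes Jump

Assume the hypotheses of Theorem 3.3. We construct two auxiliary functions that both have the asymptotic series $\sum P_n(\ln\tau)\tau^{-n}$, and we compute their difference.

Choose $\rho_2\in(d,H_0)$ so that $aa^*$ has no zeros in $d<|y|\le\rho_2$. Choose $\vartheta_1\ge3\pi$ so that $z_1$ lies on the second line of $z_0+X_{\vartheta_1}$. Put $T=e^{2i\vartheta_1}\tau$. Then $i\tau(z_1-z_0)^2=d^2T$.

For $\vartheta$ near $\vartheta_1$, define $\kappa$ on $z_0+X_\vartheta$ by (13), but with a non-principal branch. Take $\arg(-y^2)=2\vartheta-\pi/2$ on the first line and $\arg(-y^2)=2\vartheta+\pi/2$ on the second. These arguments exceed the principal ones by $2\pi j$ with $j\ge2$, which multiplies $\kappa$ by $e^{-2\pi j\nu}=(aa^*)^{-j}$.

By (12), the principal branch of $\kappa$ equals $a\delta^2$, $\gamma^2/a$, $a^*\gamma^2$ and $\delta^2/a^*$ in the four quadrants. Hence, near each of the four arms, the new branch continues meromorphically to $0<|y|\le\rho_2$. There it is a zero-free holomorphic function times strictly negative powers of both $a$ and $a^*$.

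Also $b(z_1)\neq0$, because $1+z_1b(z_1)b^*(z_1)=0$. We may therefore fix $\theta\in(0,\pi/16)$ such that $\rho_2^2\cos4\theta>d^2$ and the following holds in the sectors swept by $|\vartheta-\vartheta_1|\le\theta$, $0<|y|\le\rho_2$:

* $f$ and $f^\sharp$ are holomorphic;
* the only singularity of $g$ is a pole at $z_1$, of some order $m\ge1$.

For $0<|\vartheta-\vartheta_1|\le\theta$ and $|\arg T|<2\theta$, let $F^\vartheta(\tau)=\mathcal F[w,\epsilon]$, where $w$ is (14) on $(z_0+X_\vartheta)\cap\{|y|\le\rho_2\}$. Proposition 6.1 applies with $\chi=\vartheta-\vartheta_1+\frac12\arg T$. The functions $F^\pm=F^{\vartheta_1\pm\theta}$ are thus bounded and holomorphic for large $|T|$.

**Lemma 8.1.** *Let $|T|\to\infty$ with $\arg T\in(-2\theta,2\theta)$ fixed, and let $N'=\lfloor d^2|T|\rfloor$. Then*

$$|F^\mp-\Sigma_{N'}|\le e^{-d^2|T|+o(|T|)}\qquad\text{if }\pm\arg T>0, \tag{23}$$

$$|F^+-F^-|\asymp\mathcal E:=|T|^{m-1/2}e^{-d^2\Re T}. \tag{24}$$

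*Proof.* The right sides of (15) extend $\mu_1$ holomorphically off $\Gamma_1$ and $\mu_2$ holomorphically off $\Gamma_2$. Both extensions are $O(|y|^{-1/2})$ at $z_0$. By Cauchy's theorem, we can rotate the truncated cross within the above sectors without changing $I_1$ or $I_2$.

To do so we must add four arcs of $|y|=\rho_2$. If $\Gamma_2$ passes through $z_1$ during the rotation, we must also add a small circle around $z_1$. The data on the arcs have norm $O(|T|^{1/2}e^{-\rho_2^2|T|\cos4\theta})$, which is negligible in both (23) and (24).

For (23), rotate to $\vartheta=\vartheta_1-\frac12\arg T$. No pole is crossed, and $\chi=0$. Apply Lemma 5.2 and then (19) with $N=N'$, and let $\rho\uparrow d$.

For (24), rotate the contour of $F^+$ onto that of $F^-$. Take the extra circle $\mathcal C$ to be $|z-z_1|=1/|\tau|$. On $\mathcal C$ the function $\tau y^2$ varies by $O(1)$, so $\int_{\mathcal C}|g|\,|d\zeta|\le C\mathcal E$. The residue theorem gives $|\oint_{\mathcal C}g\,d\zeta|\asymp\mathcal E$.

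In the $\zeta$-plane, the distance from $\mathcal C$ to $\Gamma_1$ is at least $c|\tau|^{1/2}$. This has two consequences:

* $\mu_1^+=1+O(|\tau|^{-1/2})$ on $\mathcal C$;
* $C_{\mathcal C}(\mu_1^+g)$ has norm $O(|\tau|^{-1/4}\mathcal E)$ in $L^2(\Gamma_1)$.

Subtracting the two systems and using the bounded inverse from Lemma 5.2, we get $\|\mu^+-\mu^-\|_{L^2}=o(\mathcal E)$ on the contour of $F^-$. Therefore

$$I_1^+-I_1^-=\pm\frac1\pi\oint_{\mathcal C}g\,d\zeta+o(\mathcal E),\qquad I_2^+-I_2^-=o(\mathcal E).$$

Now (24) follows from (16). ∎

*Proof of Theorem 3.3.* By (6), the upper limit in (11) is at most $d^{-2}$. Suppose it is smaller. Then $\max_J|P_n|\le Cn!\,\rho_1^{-2n}$ for some $\rho_1>d$.

On the circle $|L|=n^{1/4}$, (6) gives $|P_n|\le Cn!\,\rho^{-2n}$ for a fixed $\rho<d$. In the domain $\{|L|<n^{1/4}\}\setminus J$, this circle has harmonic measure $O(\ln\ln n/\ln n)$ at points with $|L|=O(\ln n)$. The two-constants theorem therefore gives

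$$|P_n(L)|\le n!\,\rho_1^{-2n}e^{o(n)}\qquad\text{for }|L|=O(\ln n). \tag{25}$$

Choose $0<r<\sin2\theta$ with $d^2(1+r)<\rho_1^2(1-r)$. Put $T=\lambda v$, where $|v-1|\le r$ and $\lambda\to+\infty$. Let $N=\lfloor\rho_1^2(1-r)\lambda\rfloor$, which does not depend on $v$.

The sequence $n!\,(\rho_1^2|T|)^{-n}$ is non-increasing for $N'\le n\le N$. So (25) implies

$$|\Sigma_N-\Sigma_{N'}|\le e^{-d^2|T|+o(\lambda)}.$$

Thus (23) also holds with $N$ in place of $N'$. Consider the subharmonic functions

$$U_\lambda(v)=\lambda^{-1}\ln\big|e^{d^2T}(F^--\Sigma_N)\big| .$$

By (6), they are uniformly bounded above.

* If $\Im v>0$, then (23) gives $\limsup U_\lambda(v)\le d^2(\Re v-|v|)<0$.
* If $\Im v<0$, write $F^--\Sigma_N=(F^+-\Sigma_N)-(F^+-F^-)$. By (23) and (24) the second term dominates, so $U_\lambda(v)\to0$.

Apply the sub-mean-value inequality on the circle with centre $1-ir/4$ and radius $r/2$. An arc of this circle lies in $\Im v>0$, so Fatou's lemma gives $0<0$. This contradiction proves (11).

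If (7) held for some $\rho>d$, subtracting its cases $N$ and $N+1$ on $[\tau_0,2\tau_0]$ would contradict (11).

Suppose next that the series converged on a set of positive measure. Then $|P_n(\ln\tau)|\le C^{n+1}$ on a bounded subset of positive measure. Since $\deg P_n\le2n$, Remez's inequality would give $\max_J|P_n|\le C_1^{n+1}$, which again contradicts (11).

Finally, let $q_0$ have Gaussian decay. By Proposition 2.2, $a$ is entire of order at most two. If it had no zeros, Hadamard's theorem and the limit $a\to1$ would force $a\equiv1$. Then $b\equiv0$, and Lemma 4.2 would give $q\equiv0$.

Hence $d<\infty=H_0$ whenever $q_0\not\equiv0$. The remaining hypothesis can fail only if $z_0$ is the midpoint of two zeros of $aa^*$ at distance $d(z_0)$ from it. Since $d$ is locally bounded, every bounded interval contains only finitely many such points. ∎

## References

1. G. P. Agrawal, *Nonlinear Fiber Optics*, 2nd ed., Academic Press, 1995.
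2. D. J. Kaup and A. C. Newell, An exact solution for a derivative nonlinear Schrödinger equation, *J. Math. Phys.* **19** (1978), 798–801.
3. A. V. Kitaev and A. H. Vartanian, Leading-order temporal asymptotics of the modified nonlinear Schrödinger equation: solitonless sector, *Inverse Problems* **13** (1997), 1311–1339.
4. P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* **137** (1993), 295–368.
5. J. Liu, P. Perry and C. Sulem, Long-time behavior of solutions to the derivative nonlinear Schrödinger equation for soliton-free initial data, *Ann. Inst. H. Poincaré C* **35** (2018), 217–265.
6. R. Jenkins, J. Liu, P. Perry and C. Sulem, Soliton resolution for the derivative nonlinear Schrödinger equation, *Comm. Math. Phys.* **363** (2018), 1003–1049.
7. Y. Yang and E. Fan, Long-time asymptotic behavior of the modified Schrödinger equation via Dbar-steepest descent method, arXiv:1912.10358.
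8. H. Segur and M. J. Ablowitz, Asymptotic solutions and conservation laws for the nonlinear Schrödinger equation I, *J. Math. Phys.* **17** (1976), 710–713.
9. P. Deift and X. Zhou, Long-time asymptotics for integrable systems. Higher order theory, *Comm. Math. Phys.* **165** (1994), 175–191.
10. J. Jendrej and T. Salvi, High-order long-time asymptotics for small solutions to the one-dimensional nonlinear Schrödinger equation, arXiv:2602.19374.
11. A. H. Vartanian, Higher order asymptotics of the modified non-linear Schrödinger equation, *Comm. Partial Differential Equations* **25** (2000), 1043–1098.
12. A. R. Its, Asymptotics of solutions of the nonlinear Schrödinger equation and isomonodromic deformations of systems of linear differential equations, *Soviet Math. Dokl.* **24** (1981), 452–456.
13. X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, *Comm. Pure Appl. Math.* **42** (1989), 895–938.
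14. W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations*, Springer, 2000.
15. H. Bahouri and G. Perelman, Global well-posedness for the derivative nonlinear Schrödinger equation, *Invent. Math.* **229** (2022), 639–688.
16. N. Hayashi and T. Ozawa, On the derivative nonlinear Schrödinger equation, *Physica D* **55** (1992), 14–36.
17. D. Pelinovsky and Y. Shimabukuro, Existence of global solutions to the derivative NLS equation with the inverse scattering transform method, *Int. Math. Res. Not.* (2018), 5663–5728.
18. M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, The inverse scattering transform: Fourier analysis for nonlinear problems, *Stud. Appl. Math.* **53** (1974), 249–315.
19. G. David, Opérateurs intégraux singuliers sur certaines courbes du plan complexe, *Ann. Sci. École Norm. Sup.* **17** (1984), 157–189.
20. M. Borghese, R. Jenkins and K. D. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schrödinger equation, *Ann. Inst. H. Poincaré C* **35** (2018), 887–920.
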